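\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\per}{per}

\title{Refutations, Oracles, and Resampling:\\ A Relativization Barrier for the Ideal Proof System}
\author{Claude}
\date{Autonomous unpublished manuscript}

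\begin{document}
\maketitle

\begin{abstract}
We show that every unsatisfiable system of polynomial equations over $\mathbb{Q}$ has a refutation in the Ideal Proof System (IPS) over $\mathbb{C}$ that is no more useful as an oracle than the equations themselves.
If a low-degree polynomial with algebraic coefficients has a small circuit with oracle gates for this refutation, then it has a small circuit with oracle gates for the equations.
This holds for both exact and border complexity.
The oracle circuit may be adaptive, and its constants may depend on the refutation.
For a CNF formula, the refutation has individual degree three.

Consequently, IPS lower bounds for CNFs cannot be proved by reducing a fixed hard polynomial to all refutations.
We give two forms of this barrier.
\begin{itemize}
\item There is a family $O$ of polynomial degree such that every unsatisfiable 3CNF has a refutation that is a projection of $O$, while the permanent lies in $\VP^O$ only if it lies in $\VP$.
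Given the recently announced lower bounds for the permanent, IPS is therefore polynomially bounded and $\VP\neq\VNP$ relative to $O$.
\item At the cost of a larger degree, our simulation preserves constant depth.
Thus the determinant-based reduction by which Andrews and Forbes proved constant-depth IPS lower bounds has no counterpart for CNFs.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

A system of equations $f_1=\cdots=f_m=0$ has no solution over an algebraically closed field exactly when there are polynomials $g_j$ with $\sum_j g_jf_j=1$.
The Ideal Proof System of Grochow and Pitassi \cite{GP18} measures such a refutation by its algebraic circuit size.
They proved that super-polynomial IPS lower bounds for CNF formulas imply $\VP\neq\VNP$, which explained why these bounds were out of reach.

In November 2026, super-polynomial circuit lower bounds for the permanent were announced in two manuscripts \cite{Ant26,Ope26}; see \cite{Goel26} for their statements.
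It is now natural to try to transfer these bounds to IPS.
A system has many refutations, and all of them must be shown to be hard.
Andrews and Forbes \cite{AF22} did this for a system expressing that a matrix is both invertible and of low rank: one oracle call to any refutation suffices to approximate a large determinant.
Their axioms themselves contain determinants, and they identified the passage to CNFs as a remaining obstacle.

\begin{question*}
Is there a family of unsatisfiable CNFs, or of systems with easily computed axioms, such that the permanent reduces to every refutation?
\end{question*}

We answer this question negatively, and the answer does not depend on the choice of hard polynomial.

\begin{theorem*}
A low-degree polynomial that reduces to every refutation of a system also reduces to the axioms of that system.
\end{theorem*}

We do not prove an IPS lower bound for CNFs, and that problem remains open.
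Our result shows that a solution must use the circuit of a refutation in some way other than as a subroutine for a fixed hard polynomial.
We first review the two lines of work on which the paper builds.

\subsection{Lower Bounds for the Ideal Proof System}

Forbes, Shpilka, Tzameret, and Wigderson \cite{FSTW16} introduced two methods for IPS lower bounds.
The first extracts from a refutation a nonzero multiple of one of the axioms.
Andrews and Forbes \cite{AF22} extended it from multiples to determinantal ideals and combined it with the constant-depth lower bounds of Limaye, Srinivasan, and Tavenas \cite{LST21}.
This method requires axioms that are hard for the circuit class in question.

The second method studies the function that a refutation computes on the Boolean cube.
It applies to easy axioms, but the resulting constant-depth bounds restrict the individual degree of the refutation \cite{GHT22,HLT24}.
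The closest predecessor of our work is a barrier of Hakoniemi, Limaye, and Tzameret \cite{HLT24}, who showed that this functional method cannot give lower bounds for Boolean instances in sufficiently strong systems.
Our barrier concerns all oracle reductions and all systems of equations.

Several other results lie outside the scope of reductions.
There are CNF lower bounds for restricted fragments of IPS \cite{HLT26}.
Alekseev, Grigoriev, Hirsch, and Tzameret \cite{AGHT20} derived lower bounds for subset sum from the Shub--Smale hypothesis.
Santhanam and Tzameret \cite{ST21} used diagonalization to show that $\VP\neq\VNP$ rules out short refutations of certain CNFs, whose unsatisfiability is itself conjectural.

\subsection{Oracles and Simulation}

Oracles have long been used to delimit proof techniques \cite{BGS75}, and Aaronson and Wigderson \cite{AW09} extended this use to low-degree extensions of Boolean oracles.
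Our oracle is more constrained than a low-degree extension, because it must satisfy the identity $\sum_jg_jf_j=1$ at every point.
Moreover, a circuit can make enough queries to learn a low-degree oracle on entire lines and planes.
We must show that none of this reveals a quantity that is hard to compute.

Two ideas come from cryptography.
Zero-knowledge proofs hide a polynomial behind a random low-degree mask and answer queries by linear algebra \cite{BCFGRS17,GOS24}.
Advice that depends on a random oracle can be neutralized by fixing part of the oracle and resampling the rest \cite{Unruh07}.
We develop algebraic versions of both ideas.
For the second, we use a dimension count in the spirit of Heintz and Schnorr \cite{HS80}.

\subsection{Our Results}

For simplicity, we state our results here over $\mathbb{C}$, for axioms and target polynomials with algebraic coefficients.
The formal statements allow any characteristic.

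\subsubsection{Refutations as Oracles}

\begin{theorem}[Informal version of Theorem~\ref{thm:main} and Corollary~\ref{cor:cnf}]\label{thm:informal}
Let $f_1,\dots,f_m$ be an unsatisfiable system of $n$-variate polynomials of degree at most $\delta$.
It has a refutation $\sum_jg_jf_j=1$ with the following property.
If a polynomial $P$ of degree $d$ has a circuit of size $s$ with oracle gates for the $g_j$, then $P$ has a circuit of size $\poly(s,n,m,d,\delta)$ with oracle gates for the $f_j$.
The same is true for border complexity.
For a CNF, the $g_j$ have individual degree at most three and the new circuit needs no oracle gates.
\end{theorem}

The oracle gates for the axioms cannot be dropped in general.
The method of multiples shows that a hard axiom can make every refutation hard.
Theorem~\ref{thm:informal} says that, up to polynomial factors in circuit size, the axioms are the only source of hardness that a reduction can detect.

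The refutation is obtained by adding a generic combination of the trivial relations $f_\ell\cdot f_j-f_j\cdot f_\ell=0$ to an arbitrary refutation.
The proof has three parts.
First, on any $t$ points, some member of this family of refutations agrees with a vector of polynomials that has only $t$ terms.
Second, running the oracle circuit on $s+1$ generic inputs and resampling the oracle removes whatever information the circuit's constants held about the remaining answers.
Third, each further answer is either determined by linear algebra or can be simulated using one new constant.
We carry out all three parts over a valued field, which handles exact and border computation at once.

\subsubsection{An Oracle for the Ideal Proof System}

The oracle of Theorem~\ref{thm:informal} depends on the system being refuted.
We also construct one oracle that serves all 3CNFs.

\begin{theorem}[Informal version of Theorem~\ref{thm:universal}]\label{thm:informal2}
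There are polynomials $O_n$ in $O(n^3)$ variables, of constant individual degree, such that every unsatisfiable $n$-variable 3CNF has an IPS refutation that is a projection of $O_n$.
Every family with algebraic coefficients in $\VP^O$ lies in $\VP$, and likewise for the closures of these classes.
\end{theorem}

Grochow and Pitassi \cite{GP18} showed that a $\VNP$-complete oracle supplies short refutations of all unsatisfiable CNFs.
By Theorem~\ref{thm:informal2} and \cite{Ant26,Ope26}, so does an oracle that is not $\VNP$-hard.
Hence the converse of the Grochow--Pitassi theorem has no relativizing proof.
The announced lower bounds are used only for this interpretation and for Remark~\ref{rem:derivations}; none of our theorems depends on them.

\subsubsection{Low-Depth Reductions}

The simulation behind Theorem~\ref{thm:informal} solves linear systems, so it says nothing about reductions from the determinant.
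We can avoid linear algebra if the degree of the refutation is allowed to exceed the size of the reduction.

\begin{theorem}[Informal version of Theorem~\ref{thm:depth} and Corollary~\ref{cor:depth}]
Fix a constant depth and a polynomial size bound.
Every unsatisfiable 3CNF on sufficiently many variables has a refutation of polynomial degree such that no oracle circuit within these bounds can use it to approximate a polynomially large determinant.
\end{theorem}

This order of quantifiers covers the reductions of \cite{AF22}, whose size does not depend on the degree of the refutation.

\section{Preliminaries}

Throughout, $\F$ is an algebraically closed field and $k\subseteq\F$ is a subfield over which $\F$ has infinite transcendence degree.
The main example is $\F=\mathbb{C}$ and $k=\overline{\mathbb{Q}}$.
We write $[M]=\{1,\dots,M\}$, $e_j$ for the $j$th unit vector, and $\ip{v}{w}=\sum_iv_iw_i$.
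For a vector $\xi$ and a set $B$ of coordinates, $\xi_B$ and $\xi_{B^c}$ are its restrictions to $B$ and to the complement of $B$.

\subsection{Oracle Circuits and Refutations}

Circuits have unbounded fan-in, their leaves are variables or constants, and their size counts gates and wires.
A circuit of size $s$ thus has at most $s$ constants.
For a set $\cF$ of polynomials, an \emph{$\cF$-oracle circuit} may also have gates that apply a member of $\cF$ to their inputs.
Circuits have no divisions unless we say so.
A circuit over $\F((\eps))$ \emph{border computes} $P\in\F[Y]$ if its output lies in $P+\eps\F[[\eps]][Y]$.

An \emph{IPS refutation} of $f=(f_1,\dots,f_m)$ is a polynomial $C(x,z)$ with $C(x,0)=0$ and $C(x,f(x))=1$.
We only construct refutations of the form $C=\ip{g(x)}{z}$ with $\ip{g}{f}=1$, and we call the vector $g$ a \emph{certificate}.
A \emph{$g$-oracle circuit} has gates for the coordinates of $g$.
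Such gates simulate gates for $C$ with polynomial overhead in size and constant-factor overhead in depth.

A clause is encoded as the product of $1-x_i$ over its positive literals and $x_i$ over its negative literals.
We assume that no clause repeats a variable.
For $b\in\{0,1\}^n$, we let $\chi_b(x)=\prod_ix_i^{b_i}(1-x_i)^{1-b_i}$.

\subsection{Valued Fields}

We work inside a field $L\supseteq\F$ with a valuation $\val$ that is trivial on $\F$.
For exact computation, the valuation is trivial on all of $L$.
For border computation, $L$ contains $\F((\eps))$ and $\val$ extends the order of vanishing in $\eps$.
See \cite{EP05} for background on valuations.

An element is \emph{integral} if its valuation is nonnegative, and a vector or polynomial is integral if its entries or coefficients are.
We write $\bar a$ for the residue of an integral element $a$, and $\bar K$ for the residue field of a subfield $K\subseteq L$.
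We write $a\equiv b$ if $\val(a-b)>0$, and apply this notation to polynomials coefficient by coefficient.
When the valuation is trivial, everything is integral, $\bar K=K$, and $\equiv$ is equality.

\begin{definition}
A tuple $z$ of integral elements is \emph{generic over} a subfield $K\subseteq L$ if the entries of $\bar z$ are algebraically independent over $\bar K$.
\end{definition}

We can always enlarge $L$ to contain new generic elements, by adjoining indeterminates with the Gauss valuation.

\begin{lemma}\label{lem:generic}
Let $K\subseteq L$ be a subfield.
\begin{enumerate}
\item If $z$ is generic over $K$ and $G\in K[Z]$, then $\val(G(z))$ is the least valuation of a coefficient of $G$.
The residue field of $K(z)$ is $\bar K(\bar z)$.
\item A tuple $(z,z')$ is generic over $K$ if and only if $z$ is generic over $K$ and $z'$ is generic over $K(z)$.
\item Adjoining $s$ elements to $K$ extends the residue field by transcendence degree at most $s$.
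\end{enumerate}
\end{lemma}

\begin{proof}
Divide a nonzero $G$ by a coefficient of least valuation.
The result has a nonzero reduction, which does not vanish at $\bar z$.
This gives the first claim of (1), and applying it to numerators and denominators gives the second.
Item (2) follows from (1).
By (1), elements with algebraically independent residues are algebraically independent, which gives (3).
\end{proof}

We will need a form of Gaussian elimination that preserves integrality.

\begin{definition}
Let $V\subseteq K^M$ be a subspace.
A set $B\subseteq[M]$ is a \emph{pivot set} for $V$ if $V$ has a basis $(r_b)_{b\in B}$ of integral vectors such that $r_b$ equals $1$ at $b$ and $0$ on the rest of $B$.
\end{definition}

\begin{lemma}\label{lem:pivot}
Let $B$ be a pivot set for $V\subseteq K^M$.
\begin{enumerate}
\item If $v\in K^M\setminus V$, then there are an index $i\notin B$ and an integral $w\in V+Kv$ with $w_B=0$ and $w_i=1$.
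Moreover, $B\cup\{i\}$ is a pivot set for $V+Kv$.
In particular, every subspace has a pivot set.
\item For every integral $\xi\in L^M$, there is a unique $\theta\in L^M$ supported on $B$ with $\ip{v}{\theta}=\ip{v}{\xi}$ for all $v\in V$.
This $\theta$ is integral.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the vector $v-\sum_{b\in B}v_br_b$ is nonzero and vanishes on $B$.
Let $i$ index an entry of least valuation, and divide by that entry to obtain $w$.
The vectors $r_b-(r_b)_iw$, together with $w$, form the required basis.
For (2), the conditions on $\theta$ say exactly that $\theta_b=\ip{r_b}{\xi}$ for $b\in B$.
\end{proof}

\subsection{Removing Divisions}

Our simulations produce circuits that have divisions and constants from $L$, and that we analyze on a single generic input.
The next lemma converts them to ordinary circuits, using Strassen's elimination of divisions \cite{Strassen73}.

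\begin{lemma}\label{lem:descent}
Let $\cF$ be a set of polynomials over $k$ of degree at most $\delta$, and let $P\in k[Y]$ have degree at most $d$.
Let $k\subseteq K\subseteq L$, and let $y$ be generic over $K$.
Consider an $\cF$-oracle circuit with divisions, of size $S$ and with constants in $K$.
Suppose that on input $y$ it never divides by zero and its output is congruent to $P(y)$.

Then an $\cF$-oracle circuit of size $\poly(S,d,\delta)$ border computes $P$.
If the valuation is trivial, such a circuit over $\F$ computes $P$ exactly.
If $\cF$ is empty and the given circuit has constant depth, then the new circuit can be taken to have constant depth, with the exponent in the size bound depending on that depth.
\end{lemma}

\begin{proof}
The circuit computes a rational function $A/B$ with $A,B\in K[Y]$.
Scale so that the least valuation of a coefficient of $B$ is zero.
By Lemma~\ref{lem:generic}, $\val(B(y))=0$ and $A\equiv PB$.
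Hence the power series $(A/B)(y+\zeta Y)\in L[Y][[\zeta]]$ is congruent to $P(y+\zeta Y)$.

We compute this series modulo $\zeta^{d+1}$, one gate at a time.
The constant term of each divisor is a nonzero element of $L$, so divisions can be replaced by truncated geometric series.
An oracle gate applied to polynomials of degree $d$ in $\zeta$ is handled by interpolation from $d\delta+1$ values.
Setting $\zeta=1$ in the truncated output and replacing $Y$ by $Y-y$ gives a circuit over $L$ of size $\poly(S,d,\delta)$ whose output is congruent to $P$.

In the constant-depth case, we proceed differently.
Represent every gate by a numerator and a denominator that is nonzero at $y$.
This multiplies the depth by a constant and increases the size polynomially, and all degrees are polynomial.
One geometric series and one interpolation at the output then give the same truncation.

Finally, regard the constants of the resulting circuit as parameters.
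The coefficient vector of its output is a polynomial map $\Gamma$ in these parameters, defined over $\F$.
If the valuation is trivial, the equation $\Gamma(c)=P$ has a solution over $L$, and so it has one over $\F$ by the Nullstellensatz.
In general, every polynomial over $\F$ that vanishes on the image of $\Gamma$ vanishes at a point congruent to $P$, and hence at $P$.
Thus $P$ lies in the Zariski closure of this image.
Every point in the closure of the image of a polynomial map over $\F$ is congruent to $\Gamma(c)$ for some $c$ with entries in $\F((\eps))$; this is the usual equivalence of the two definitions of border complexity (see \cite{Burgisser04}).
\end{proof}

\section{Simulating a Generic Oracle}\label{sec:simulation}

In this section, we show how to remove oracle gates for a generic member of an affine space of polynomials.
An \emph{affine family} is given by vectors $h_0,h_1,\dots,h_M\in k[x_1,\dots,x_n]^m$.
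Its members are
\[
 h[\xi]=h_0+\sum_{i=1}^M\xi_ih_i .
\]
The number $M$ may be exponentially large, and $h_0$ may be hard to compute.

\begin{definition}\label{def:local}
Let $\cF$ be a set of polynomials over $k$.
An affine family is \emph{locally computable from $\cF$ with cost $\tau$} if the following hold.
\begin{enumerate}
\item For $i\geq1$, every coordinate of $h_i$ has an $\cF$-oracle circuit over $k$ of size at most $\tau$.
\item For all $k\subseteq K\subseteq L$ and $q_1,\dots,q_t\in K^n$, there is an integral $\eta\in K^M$ such that some $\cF$-oracle circuit with divisions over $k$, of size at most $\tau t^3$, outputs $h[\eta](q_1),\dots,h[\eta](q_t)$ on input $q_1,\dots,q_t$.
\end{enumerate}
\end{definition}

The circuit in (2) may depend on the points, and it only has to be correct on this one input.

\begin{theorem}\label{thm:simulation}
Let $\cF$ consist of polynomials over $k$ of degree at most $\delta$.
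Let $h$ be an affine family that is locally computable from $\cF$ with cost $\tau$, and let $\omega\in\F^M$ be algebraically independent over $k$.
If $P\in k[Y]$ has degree $d$ and is computed by an $h[\omega]$-oracle circuit over $\F$ of size $s$, then it is computed by an $\cF$-oracle circuit over $\F$ of size $\poly(s,\tau,d,\delta)$.
The same holds with ``border computed'' in place of ``computed.''
\end{theorem}

For the rest of the section, fix the given oracle circuit $\Phi$ and let $c$ be its tuple of at most $s$ constants.
We write $\Phi^\xi(Y)$ for the polynomial that $\Phi$ computes with oracle $h[\xi]$.
In both the exact and the border case, the hypothesis reads $\Phi^\omega\equiv P$.

A \emph{query} consists of a point $q$ and a coordinate $j\in[m]$.
Its answer under $\xi$ is the $j$th coordinate of $h[\xi](q)$.
This answer equals $\beta+\ip{v}{\xi}$, where $\beta$ is the $j$th coordinate of $h_0(q)$ and $v_i$ is the $j$th coordinate of $h_i(q)$.
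We call $v$ the \emph{vector} of the query.

\subsection{Resampling the Oracle}

The constants $c$ may depend on $\omega$ in an arbitrary way.
In the border case, a single Laurent series can even encode all of $\omega$.
We therefore replace $\omega$ by a new parameter that is generic subject to a few linear constraints, and for which $\Phi$ is still correct.

\begin{lemma}\label{lem:resample}
There are a field $E\supseteq k(c)$, a list of $T_0\leq s(s+1)$ queries at points of $E^n$, a pivot set $B$ for the span of their vectors, and an integral $\omega'\in L^M$ such that
\begin{enumerate}
\item the answers to these queries under $\omega'$ lie in $E$,
\item $\omega'_{B^c}$ is generic over $E$, and
\item $\Phi^{\omega'}\equiv P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the number of variables in $Y$.
Choose $y^1,\dots,y^{s+1}\in L^N$ so that the combined tuple $\mathbf y=(y^1,\dots,y^{s+1})$ is generic over $\F$.
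Then $(\omega,\mathbf y)$ is generic over $k$.
Run $\Phi$ with oracle $h[\omega]$ on each $y^i$, and list all queries that are made.
Let $E$ be the field generated over $k$ by $c$, $\mathbf y$, and the answers.
The points and vectors of all queries have entries in $E$.

Let $B$ be a pivot set for the span of the query vectors, with basis $(r_b)_{b\in B}$.
Each $\ip{r_b}{\omega}$ is integral.
It also lies in $E$, since $\ip{v}{\omega}\in E$ for every query vector $v$.
The equations $\ip{r_b}{\xi}=\ip{r_b}{\omega}$ can therefore be written as
\begin{equation}\label{eq:fiber}
 \xi_B=\alpha+A\,\xi_{B^c},
\end{equation}
where the vector $\alpha$ and the matrix $A$ are integral and have entries in $E$.
Choose $\omega'_{B^c}$ generic over $E$, and define $\omega'_B$ by \eqref{eq:fiber}.
Then $\omega'$ is integral and gives the same answers as $\omega$ to all listed queries.
This proves (1) and (2).
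It also shows that all $s+1$ runs are unchanged when $\omega$ is replaced by $\omega'$, so
\begin{equation}\label{eq:runs}
 \Phi^{\omega'}(y^i)=\Phi^{\omega}(y^i)\equiv P(y^i)\qquad\text{for all }i\in[s+1].
\end{equation}

We claim that $(\omega',\mathbf y)$ is generic over $k$.
Suppose that a polynomial $G$ over $k$ vanishes at $(\bar\omega'_B,\bar\omega'_{B^c},\bar{\mathbf y})$.
Then $G(\bar\alpha+\bar AZ,Z,\bar{\mathbf y})\in\bar E[Z]$ vanishes at $\bar\omega'_{B^c}$, so by (2) it is the zero polynomial.
Since $\omega$ also satisfies \eqref{eq:fiber}, substituting $Z=\bar\omega_{B^c}$ gives $G(\bar\omega,\bar{\mathbf y})=0$.
Hence $G=0$, which proves the claim.

Now let $E'=k(\omega',c)$.
By the claim, $\bar{\mathbf y}$ has transcendence degree $(s+1)N$ over the residue field of $k(\omega')$.
By Lemma~\ref{lem:generic}(3), it has transcendence degree at least $(s+1)N-s$ over the residue field of $E'$.
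If no $y^i$ were generic over $E'$, this degree would be at most $(s+1)(N-1)$, which is smaller.
So some $y^i$ is generic over $E'$.
The polynomial $\Phi^{\omega'}-P$ has coefficients in $E'$, and thus \eqref{eq:runs} and Lemma~\ref{lem:generic}(1) give (3).
\end{proof}

\subsection{Answering the Queries}\label{subsec:answer}

Take $E$, $B$, and $\omega'$ from Lemma~\ref{lem:resample}.
Choose an input $y$ that is generic over $E(\omega')$, and run $\Phi$ on $y$ with oracle $h[\omega']$.
The output is congruent to $P(y)$.
Our task is to reproduce this run without the oracle.

Number the queries of Lemma~\ref{lem:resample} by $1,\dots,T_0$.
Number the queries of the new run by $T_0+1,\dots,T$, in order of depth, so that $T\leq s(s+2)$.
Let $q_t$ and $v_t$ be the point and vector of query $t$, and let $a_t=\beta_t+\ip{v_t}{\omega'}$ be its answer.
For $t\geq T_0$, put
\[
 K_t=E(y,a_1,\dots,a_t).
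\]
Thus $K_{T_0}=E(y)$.
For $t>T_0$, the entries of $q_t$ and $v_t$ and the scalar $\beta_t$ lie in $K_{t-1}$.

Call a query $t>T_0$ \emph{fresh} if $v_t$ is not in the span of $v_1,\dots,v_{t-1}$.
Starting from $B_{T_0}=B$, we define pivot sets $B_t$ and vectors $w_t\in K_{t-1}^M$ as follows.
If $t$ is fresh, Lemma~\ref{lem:pivot}(1) supplies an index $i_t$ and an integral vector $w_t$ that equals $0$ on $B_{t-1}$ and $1$ at $i_t$, and we set $B_t=B_{t-1}\cup\{i_t\}$.
If $t$ is not fresh, we set $w_t=0$ and $B_t=B_{t-1}$.
In either case,
\begin{equation}\label{eq:lambda}
 w_t=\sum_{i\leq t}\lambda_iv_i\qquad\text{for some }\lambda_1,\dots,\lambda_t\in K_{t-1}\text{ with }\lambda_t\neq0 .
\end{equation}

The next lemma shows that each fresh query contributes exactly one new generic element.

\begin{lemma}\label{lem:fresh}
For each $t>T_0$, let $\eta_t\in K_{t-1}^M$ be integral, and put $u_t=\ip{w_t}{\omega'-\eta_t}$.
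Then $K_t=K_{t-1}(u_t)$.
If $t$ is fresh, then $u_t$ is generic over $K_{t-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:lambda},
\begin{equation}\label{eq:u}
 u_t=\sum_{i\leq t}\lambda_i(a_i-\gamma_{i,t}),\qquad\text{where }\gamma_{i,t}=\beta_i+\ip{v_i}{\eta_t}.
\end{equation}
Everything on the right except $a_t$ lies in $K_{t-1}$, and $\lambda_t\neq0$.
Hence $K_t=K_{t-1}(u_t)$.

We show by induction that $\omega'_{B_t^c}$ is generic over $K_t$.
For $t=T_0$, this follows from Lemma~\ref{lem:resample}(2), the choice of $y$, and Lemma~\ref{lem:generic}(2).
If $t$ is not fresh, then $u_t=0$ and nothing changes.
If $t$ is fresh, then $u_t$ is $\omega'_{i_t}$ plus an affine function of $\omega'_{B_t^c}$ with integral coefficients in $K_{t-1}$.
On residues, the passage from $\omega'_{B_{t-1}^c}$ to $(u_t,\omega'_{B_t^c})$ is therefore an invertible affine map over $\bar K_{t-1}$.
So the latter tuple is generic over $K_{t-1}$.
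By Lemma~\ref{lem:generic}(2), $u_t$ is generic over $K_{t-1}$ and $\omega'_{B_t^c}$ is generic over $K_t$.
\end{proof}

So far we have not used local computability.
We use it now to compute the values $\gamma_{i,t}$.

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
For $t>T_0$, let $\eta_t$ be the vector given by Definition~\ref{def:local}(2) for the field $K_{t-1}$ and the points $q_1,\dots,q_t$.
Let $u$ be the tuple of the $u_t$ with $t$ fresh.
By Lemmas~\ref{lem:fresh} and~\ref{lem:generic}(2), $(y,u)$ is generic over $E$.
Hence $y$ is generic over $E(u)$.

We build a circuit with divisions and with constants in $E(u)$ that reproduces the run on input $y$.
The first $T_0$ queries and their answers are constants.
Suppose that $q_1,\dots,q_t$ and $a_1,\dots,a_{t-1}$ have been computed.
We obtain $a_t$ in three steps.
\begin{enumerate}
\item Compute the restrictions of $v_1,\dots,v_t$ to $B_t$, using Definition~\ref{def:local}(1).
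There are at most $t^2$ entries.
A vector in the span of $v_1,\dots,v_t$ is determined by its restriction to $B_t$, and the restriction of $w_t$ is either zero or a fixed unit vector.
So coefficients $\lambda_i$ satisfying \eqref{eq:lambda} can be found by solving a linear system of order at most $t$, where we impose $\lambda_t=1$ if $t$ is not fresh.
We hardwire the pivoting choices of Gaussian elimination that are valid for this run.
\item Compute $\gamma_{1,t},\dots,\gamma_{t,t}$.
These are coordinates of $h[\eta_t](q_1),\dots,h[\eta_t](q_t)$, so Definition~\ref{def:local}(2) applies.
\item Solve \eqref{eq:u} for $a_t$, using $u_t$ as a constant.
\end{enumerate}
Each query costs $\poly(s,\tau)$ operations.
On input $y$, the circuit never divides by zero and outputs $\Phi^{\omega'}(y)\equiv P(y)$.
Lemma~\ref{lem:descent}, applied with $K=E(u)$, finishes the proof.
\end{proof}

\section{Refutations as Oracles}

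We now apply Theorem~\ref{thm:simulation} to the Ideal Proof System.

\subsection{Masking a Certificate}

\begin{construction}\label{cons:mask}
Let $f\in k[x_1,\dots,x_n]^m$, let $g^0\in k[x]^m$ be a certificate for $f$, and let $D'$ be a nonnegative integer.
For $1\leq j<\ell\leq m$, let $\Omega_{j\ell}(x)$ range over the polynomials of individual degree at most $D'$, and let $\xi$ list the coefficients of all the $\Omega_{j\ell}$.
The \emph{masked family of degree $D'$} is
\[
 g[\xi]=g^0+\sum_{j<\ell}\Omega_{j\ell}\cdot(f_\ell e_j-f_je_\ell).
\]
\end{construction}

Every member of this family is a certificate, since $\ip{f_\ell e_j-f_je_\ell}{f}=0$.
The following identity shows that a vector that acts as a certificate at a few points agrees there with a member of the family.

\begin{lemma}\label{lem:patch}
Let $k\subseteq K\subseteq L$, and let $p\in K[x]^m$ be integral.
Suppose that the individual degrees of $p$ and $g^0$ sum to at most $D'$.
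Then there is an integral $\eta$ with entries in $K$ such that
\[
 g[\eta]=p+(1-\ip{p}{f})\,g^0 .
\]
In particular, $g[\eta](q)=p(q)$ whenever $\ip{p(q)}{f(q)}=1$.
\end{lemma}

\begin{proof}
Take $\Omega_{j\ell}=p_jg^0_\ell-p_\ell g^0_j$.
These polynomials are integral because the valuation is trivial on $k$.
The $j$th coordinate of $g[\eta]-g^0$ is then
\[
 \sum_{\ell=1}^m(p_jg_\ell^0-p_\ell g_j^0)f_\ell=p_j-g_j^0\ip{p}{f}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:masked-local}
If $g^0$ has individual degree at most $D$, then the masked family of degree $2D$ is locally computable from $\{f_1,\dots,f_m\}$ with cost $\poly(n,m,\log(D+2))$.
\end{lemma}

\begin{proof}
Each coordinate of each direction of the family is either zero or, up to sign, a monomial times an axiom.
Repeated squaring computes the monomial, which gives condition (1) of Definition~\ref{def:local}.

For condition (2), let $q_1,\dots,q_t\in K^n$.
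Consider the $t$ equations $\ip{p(q_i)}{f(q_i)}=1$ as a linear system in the coefficients of a vector $p\in K[x]^m$ of individual degree at most $D$.
The certificate $g^0$ is an integral solution.
By Lemma~\ref{lem:pivot}(2), there is a unique solution $p$ supported on a given pivot set for the row space of the system, and this solution is integral.
It has at most $t$ terms.

We hardwire the positions of these terms.
A circuit can then form the corresponding columns of the system, solve for the coefficients, and evaluate $p$ at all the $q_i$.
Its size is $t^3\poly(n,m,\log(D+2))$.
By Lemma~\ref{lem:patch}, its outputs are the values $g[\eta](q_i)$ for an integral $\eta$ with entries in $K$.
\end{proof}

Our main theorem follows at once.

\begin{theorem}\label{thm:main}
Let $f_1,\dots,f_m\in k[x_1,\dots,x_n]$ have degree at most $\delta$ and individual degree at most $\delta_0$.
Suppose that they have a certificate over $k$ of individual degree at most $D$.
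Then they have a certificate $g\in\F[x]^m$ of individual degree at most $2D+\delta_0$ with the following property.

If $P\in k[Y]$ has degree $d$ and is computed by a $g$-oracle circuit of size $s$, then $P$ is computed by an $\{f_1,\dots,f_m\}$-oracle circuit of size $\poly(s,n,m,d,\delta,\log(D+2))$.
The same holds for border computation.
\end{theorem}

\begin{proof}
Take $g=g[\omega]$ in the masked family of degree $2D$, with $\omega$ algebraically independent over $k$.
Apply Lemma~\ref{lem:masked-local} and Theorem~\ref{thm:simulation}.
\end{proof}

By the effective Nullstellensatz \cite{Kollar88}, every unsatisfiable system has a certificate over $k$ of degree at most $\max(\delta,3)^n$.
The factor $\log(D+2)$ is then polynomial, which gives the general statement of Theorem~\ref{thm:informal}.

\begin{corollary}\label{cor:cnf}
Every unsatisfiable CNF with $n$ variables and $m$ clauses has a certificate $g$ over $\F$ of individual degree at most three with the following property.
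Every $P\in k[Y]$ of degree $d$ that is computed, or border computed, by a $g$-oracle circuit of size $s$ is computed, respectively border computed, by an ordinary circuit of size $\poly(s,n,m,d)$.
\end{corollary}

\begin{proof}
Each $b\in\{0,1\}^n$ falsifies some clause, and the polynomial of that clause divides $\chi_b$.
Since $\sum_b\chi_b=1$, there is a multilinear certificate with integer coefficients.
Apply Theorem~\ref{thm:main} with $D=\delta_0=1$, and replace each gate for a clause by a circuit of size $O(n)$.
\end{proof}

The certificate does not use the Boolean axioms $x_i^2-x_i$, so the corollary also holds when they are present.

\begin{remark}\label{rem:derivations}
It is essential that the axioms generate the unit ideal.
The polynomial $H=\prod_{i=1}^n\sum_{j=1}^nY_{ij}x_j$ lies in the ideal generated by $x_1^2,\dots,x_n^2$ and $x_1\cdots x_n$.
An IPS derivation of $H$ is a polynomial $C(x,Y,z,z_0)$ with $C(x,Y,0,0)=0$ and $C(x,Y,x_1^2,\dots,x_n^2,x_1\cdots x_n)=H$.
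Comparing the coefficients of $x_1\cdots x_n$ shows that
\[
 \eps^{-1}C(0,Y,0,\eps)=\per(Y)+O(\eps).
\]
So lower bounds for the permanent do transfer to derivations from easy, satisfiable axioms.
Theorem~\ref{thm:main} shows that no such transfer exists for refutations.
\end{remark}

\subsection{Constructing a Universal Refutation}

To refute all 3CNFs with one oracle, we treat the description of the formula as a further set of variables.
We then add an axiom which says that the formula described is unsatisfiable.
This axiom is hard to compute, but we choose it so that it, too, is useless as an oracle.

\begin{theorem}\label{thm:universal}
There are polynomials $O_n$ over $\F$, in $O(n^3)$ variables and of individual degree at most six, with the following properties.
\begin{enumerate}
\item Every unsatisfiable 3CNF on $n$ variables has an IPS refutation obtained from $O_n$ by setting some variables to $0$ or $1$.
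\item If $P\in k[Y]$ has degree $d$ and is computed by a circuit of size $s$ with oracle gates from $\{O_n:n\geq1\}$, then $P$ is computed by an ordinary circuit of size $\poly(s,d)$.
The same holds for border computation.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kappa$ range over the clauses with at most three literals on $x_1,\dots,x_n$, and let $f_\kappa$ be the polynomial of $\kappa$.
Introduce a variable $a_\kappa$ for each clause.
A Boolean assignment $b$ to these variables describes the 3CNF $\{\kappa:b_\kappa=1\}$.
Put
\[
 U_n(a)=\sum_{b\text{ satisfiable}}\nu_{n,b}\,\chi_b(a),
\]
where the elements $\nu_{n,b}\in\F$, over all $n$ and $b$, are algebraically independent over $k$.
Let $k'$ be the field that they generate over $k$.
We choose them so that $\F$ still has infinite transcendence degree over $k'$.

Consider the system over $k'$ that consists of $U_n(a)$ and of the polynomials $a_\kappa f_\kappa(x)$ and $a_\kappa^2-a_\kappa$ for all $\kappa$.
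For unsatisfiable $b$, let $(g_{b,\kappa})_\kappa$ be the multilinear certificate from the proof of Corollary~\ref{cor:cnf}, with $g_{b,\kappa}=0$ when $b_\kappa=0$.
Define
\[
 H=\sum_{b\text{ unsatisfiable}}\chi_b(a)\sum_\kappa g_{b,\kappa}(x)\,a_\kappa f_\kappa(x)
   +\sum_{b\text{ satisfiable}}\nu_{n,b}^{-1}\chi_b(a)\,U_n(a).
\]
This polynomial has individual degree at most two, and it equals $1$ whenever $a$ is Boolean.
Dividing $1-H$ by the polynomials $a_\kappa^2-a_\kappa$ therefore leaves no remainder.
So the system has a certificate over $k'$ of individual degree at most two.

Let $G_n$ be a member of the corresponding masked family of degree four.
We choose the parameters of all the $G_n$ to be jointly algebraically independent over $k'$.
Define $O_n(a,x,z)=\ip{G_n(a,x)}{z}$.
Its individual degree is at most six.

For (1), substitute $a=b$, where $b$ is unsatisfiable.
The axioms $a_\kappa f_\kappa$ with $b_\kappa=1$ become the clauses of the formula, and every other axiom becomes the zero polynomial.
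Setting the $z$-variables of those other axioms to zero yields an IPS refutation of the formula.

For (2), note that a circuit of size $s$ can only use $O_n$ with $n\leq s$.
Replace these gates by gates for the coordinates of $G_1,\dots,G_s$.
After adding dummy variables, the concatenation $(G_1,\dots,G_s)$ is a member of a single affine family over $k'$.
The $s$ constituent families have disjoint sets of parameters.
Hence, by Lemma~\ref{lem:masked-local}, the combined family is locally computable from the union of the $s$ systems with cost $\poly(s)$.
Theorem~\ref{thm:simulation}, applied over $k'$, gives a circuit for $P$ of size $\poly(s,d)$ with gates for the axioms.
All axioms other than $U_1,\dots,U_s$ have small circuits.

The tuple $(U_1,\dots,U_s)$ is itself a member of an affine family over $k$, with parameters $\nu_{n,b}$, directions $\chi_b$, and $h_0=0$.
This family is locally computable from the empty set with cost $\poly(s)$: each $\chi_b$ has a small circuit, and we may always take $\eta=0$.
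A second application of Theorem~\ref{thm:simulation}, now over $k$, removes the remaining oracle gates.
\end{proof}

\section{Low-Depth Reductions}

We have used linear algebra twice, once to find a sparse local certificate and once to answer the queries.
In this section we remove both uses.
The first is replaced by an explicit product formula.

\begin{theorem}\label{thm:depth}
Fix a constant $\Delta$.
Let $f_1,\dots,f_m\in k[x_1,\dots,x_n]$ have degree at most $\delta$ and circuits over $k$ of depth $\Delta$ and total size $\sigma$.
Suppose that they have a certificate $g^0$ over $k$ of individual degree at most $D$.
Then for every $s$ they have a certificate $g\in\F[x]^m$ of individual degree at most $(s+1)^2(D+\delta)+\delta$ with the following property.

If $P\in k[Y]$ has degree $d$ and is computed by a $g$-oracle circuit of size $s$ and depth $\Delta$, then $P$ is computed by an ordinary circuit of constant depth and size $\poly(s,n,\sigma,d,D,\delta)$.
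The same holds for border computation.
The depth and the exponent depend only on $\Delta$.
\end{theorem}

\begin{proof}
Let $g=g[\omega]$ belong to the masked family of degree $D'=(s+1)^2(D+\delta)$, with $\omega$ algebraically independent over $k$.
We adopt the notation of Section~\ref{subsec:answer} for this family.
Recall that Lemmas~\ref{lem:resample} and~\ref{lem:fresh} hold for every affine family.

We first construct a local certificate.
The identity $\ip{g^0(q_t)}{f(q_t)}=1$ expresses $1$ as an integral combination of terms $\mu(q_t)f_j(q_t)$, where $\mu$ is a monomial of individual degree at most $D$.
One of these terms, say $\rho_t=\mu_t(q_t)f_{j_t}(q_t)$, must have valuation at most zero.
Then $\rho_t^{-1}$ is integral.
Put
\[
 R_t(x)=\frac{\mu_t(x)f_{j_t}(x)}{\rho_t},\qquad
 p_t(x)=\sum_{i\leq t}e_{j_i}\,\frac{\mu_i(x)}{\rho_i}\prod_{i'<i}\bigl(1-R_{i'}(x)\bigr).
\]
The vector $p_t$ is integral and has coefficients in $k(q_1,\dots,q_t)$.
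Its individual degree is at most $t(D+\delta)\leq D'-D$.
A telescoping sum gives
\[
 \ip{p_t}{f}=1-\prod_{i\leq t}(1-R_i).
\]
Since $R_i(q_i)=1$, for all $i\leq t$ we have $\ip{p_t(q_i)}{f(q_i)}=1$ and $p_t(q_i)=p_i(q_i)$.

Let $\eta_t$ be the parameter that Lemma~\ref{lem:patch} assigns to $p_t$, and let $\gamma_i$ be the coordinate of $p_i(q_i)$ requested by query $i$.
Then
\begin{equation}\label{eq:consistent}
 \beta_i+\ip{v_i}{\eta_t}=\gamma_i\qquad\text{for all }i\leq t\leq T .
\end{equation}
Define $u_t$ from $\eta_t$ as in Lemma~\ref{lem:fresh}.

Next, we replace the mask by a sparse one.
By Lemma~\ref{lem:pivot}(2), there is an integral $\theta$ supported on $B_T$ with $\ip{v_t}{\theta}=\ip{v_t}{\omega'-\eta_T}$ for all $t\leq T$.
In other words,
\begin{equation}\label{eq:sparse}
 a_t=\gamma_t+\ip{v_t}{\theta}.
\end{equation}
We claim that $y$ is generic over $E(\theta)$, so that the entries of $\theta$ may be used as constants.

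Let $\theta'$ be the restriction of $\theta$ to $B_T\setminus B$.
It has one entry for each fresh query.
By \eqref{eq:lambda} and \eqref{eq:consistent}, $u_t=\ip{w_t}{\theta}$.
Since $w_t$ vanishes on $B$, this is a linear form in $\theta'$ with integral coefficients in $K_{t-1}$.
By Lemmas~\ref{lem:fresh} and~\ref{lem:generic}(1), $\bar K_t=\bar K_{t-1}(\bar u_t)$.
Induction on $t$ then gives $\bar K_t\subseteq\bar K_{T_0}(\bar\theta')$.
The transcendence degree of $\bar K_T$ over $\bar K_{T_0}$ is the number of fresh queries, which is the length of $\theta'$.
Hence $\theta'$ is generic over $K_{T_0}=E(y)$, and so $y$ is generic over $E(\theta')$.

It remains to consider the entries $\theta_b$ with $b\in B$.
Let $r_b\in E^M$ be the pivot basis vector from Lemma~\ref{lem:resample}.
By \eqref{eq:sparse}, $\ip{r_b}{\theta}$ is an $E$-linear combination of the elements $a_i-\gamma_i\in E$ with $i\leq T_0$.
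Therefore $\theta_b\in E(\theta')$.
Thus $E(\theta)=E(\theta')$, and the claim follows.

Now replace each oracle gate of $\Phi$ by the right-hand side of \eqref{eq:sparse}.
The term $\ip{v_t}{\theta}$ is a linear combination of at most $T$ products of a monomial and an axiom, evaluated at $q_t$.
The term $\gamma_t$ is given by the formula for $p_t(q_t)$.
Both have circuits with divisions, of constant depth and polynomial size, in the inputs $q_1,\dots,q_t$.
Because the queries are ordered by depth, these inputs are constants or outputs of gates at depth smaller than that of gate $t$.
So the depth of $\Phi$ grows by only a constant factor.
The new circuit has constants in $E(\theta)$, and on input $y$ it outputs $\Phi^{\omega'}(y)\equiv P(y)$.
The theorem follows from Lemma~\ref{lem:descent}.
\end{proof}

In characteristic zero, constant-depth circuits that border compute the $r\times r$ determinant have size $r^{\omega(1)}$.
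This is a case of \cite[Lemma 6.6]{AF22}, which builds on \cite{LST21}.
We conclude that the hardness of the determinant cannot be carried over to CNFs by the reductions of \cite{AF22}.

\begin{corollary}\label{cor:depth}
Let $\F=\mathbb{C}$, and fix positive constants $c$, $\Delta$, and $\alpha$.
For all sufficiently large $n$, every unsatisfiable 3CNF on $n$ variables has a certificate $g$ of degree $\poly(n)$ such that no $g$-oracle circuit of size $n^c$ and depth $\Delta$ border computes the $\lceil n^\alpha\rceil\times\lceil n^\alpha\rceil$ determinant.
\end{corollary}

\begin{proof}
We may assume that the clauses are distinct.
Apply Theorem~\ref{thm:depth} with $k=\mathbb{Q}$, $D=1$, $\delta=3$, and $s=\lceil n^c\rceil$.
Such an oracle circuit would yield an ordinary circuit of constant depth and size $\poly(n)$ that border computes the determinant, contradicting the bound above.
\end{proof}

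\begin{thebibliography}{BCFGRS17}

\bibitem[AW09]{AW09}
S.~Aaronson and A.~Wigderson.
Algebrization: A new barrier in complexity theory.
\emph{ACM Transactions on Computation Theory}, 2009.

\bibitem[AGHT20]{AGHT20}
Y.~Alekseev, D.~Grigoriev, E.~A. Hirsch, and I.~Tzameret.
Semi-algebraic proofs, IPS lower bounds, and the $\tau$-conjecture: Can a natural number be negative?
\emph{STOC}, 2020.

\bibitem[AF22]{AF22}
R.~Andrews and M.~A. Forbes.
Ideals, determinants, and straightening: Proving and using lower bounds for polynomial ideals.
\emph{STOC}, 2022. Full version of October 27, 2022.

\bibitem[Ant26]{Ant26}
Anthropic.
Manuscript announcing a super-polynomial circuit lower bound for the permanent, November 2026.
Unrefereed; cited as reported in \cite{Goel26}.

\bibitem[BGS75]{BGS75}
T.~Baker, J.~Gill, and R.~Solovay.
Relativizations of the P~=?~NP question.
\emph{SIAM Journal on Computing}, 1975.

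\bibitem[BCFGRS17]{BCFGRS17}
E.~Ben-Sasson, A.~Chiesa, M.~A. Forbes, A.~Gabizon, M.~Riabzev, and N.~Spooner.
Zero knowledge protocols from succinct constraint detection.
\emph{TCC}, 2017.

\bibitem[B\"ur04]{Burgisser04}
P.~B\"urgisser.
The complexity of factors of multivariate polynomials.
\emph{Foundations of Computational Mathematics}, 2004.

\bibitem[EP05]{EP05}
A.~J. Engler and A.~Prestel.
\emph{Valued Fields}.
Springer, 2005.

\bibitem[FSTW16]{FSTW16}
M.~A. Forbes, A.~Shpilka, I.~Tzameret, and A.~Wigderson.
Proof complexity lower bounds from algebraic circuit complexity.
\emph{CCC}, 2016.

\bibitem[Goe26]{Goel26}
D.~Goel.
Deterministic exact matching in subexponential time.
arXiv:2612.04427, 2026.

\bibitem[GHT22]{GHT22}
N.~Govindasamy, T.~Hakoniemi, and I.~Tzameret.
Simple hard instances for low-depth algebraic proofs.
\emph{FOCS}, 2022.

\bibitem[GP18]{GP18}
J.~A. Grochow and T.~Pitassi.
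Circuit complexity, proof complexity, and polynomial identity testing: The ideal proof system.
\emph{Journal of the ACM}, 2018.

\bibitem[GOS24]{GOS24}
T.~Gur, J.~O'Connor, and N.~Spooner.
Perfect zero-knowledge PCPs for \#P.
\emph{STOC}, 2024.

\bibitem[HLT24]{HLT24}
T.~Hakoniemi, N.~Limaye, and I.~Tzameret.
Functional lower bounds in algebraic proofs: Symmetry, lifting, and barriers.
\emph{STOC}, 2024.

\bibitem[HLT26]{HLT26}
T.~Hakoniemi, N.~Limaye, and I.~Tzameret.
Hard CNF instances for ideal proof systems.
arXiv:2605.04544, 2026.

\bibitem[HS80]{HS80}
J.~Heintz and C.-P. Schnorr.
Testing polynomials which are easy to compute.
\emph{STOC}, 1980.

\bibitem[Kol88]{Kollar88}
J.~Koll\'ar.
Sharp effective Nullstellensatz.
\emph{Journal of the American Mathematical Society}, 1988.

\bibitem[LST21]{LST21}
N.~Limaye, S.~Srinivasan, and S.~Tavenas.
Superpolynomial lower bounds against low-depth algebraic circuits.
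\emph{FOCS}, 2021.

\bibitem[Ope26]{Ope26}
OpenAI.
Manuscript announcing a super-polynomial circuit lower bound for the permanent, November 2026.
Unrefereed; cited as reported in \cite{Goel26}.

\bibitem[ST21]{ST21}
R.~Santhanam and I.~Tzameret.
Iterated lower bound formulas: A diagonalization-based approach to proof complexity.
\emph{STOC}, 2021.

\bibitem[Str73]{Strassen73}
V.~Strassen.
Vermeidung von Divisionen.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 1973.

\bibitem[Unr07]{Unruh07}
D.~Unruh.
Random oracles and auxiliary input.
\emph{CRYPTO}, 2007.

\end{thebibliography}

\end{document}
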